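# Delayed-Feedback Capacity of Gaussian Channels with Memory: Water-Filling for Many Users and a Cubic Law for One

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a channel with stationary colored Gaussian noise whose outputs reach the encoders after a delay of $d$ symbols. The first result is a closed-form sum capacity for the multiple-access channel with many users. As the delay grows and the largest individual power vanishes, the sum capacity converges to a water-filling solution in which an inverse hyperbolic cosine replaces the logarithm. This rate is achievable at every delay. At total power $P$, it is within $O((P\log P)^{-1/2})$ of the many-user capacity even for instantaneous feedback. For a single user the feedback gain disappears as $d$ grows, and the second result determines how fast. If water-filling covers the whole band, the gain follows the tail of the noise autocovariance. Otherwise it is generically asymptotic to $c/d^3$, however short the noise memory is. Up to a universal factor, $c$ is the sum of the squared logarithmic slopes of the noise spectrum at the water's edge.

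## I. Introduction

The single-user Gaussian channel with memory and instantaneous feedback is now well understood. Cover and Pombra [1] expressed its capacity as a limit of finite-block optimizations, and Kim [2] found a stationary variational formula. State-space models lead to finite-dimensional convex programs [3], [4], and computation and optimal inputs are studied in [5]–[7]. A feedback delay can be absorbed into the state [8], [9]. Sabag, Kostina and Hassibi [4] used this to evaluate the capacity for auto-regressive noise and delays up to four. Their program grows with the delay, and it does not tell us what remains of the feedback gain when the delay is large.

Much less is known for several users. For white noise, Ozarow [10] solved the two-user problem. Kramer's linear scheme [11] was shown to attain the equal-power sum capacity, first among linear codes [12] and then among all codes [13]. Its many-user limit is analyzed in [14]. For colored noise there are universal bounds, such as the factor-of-two bound [15], [16], but to our knowledge no capacity formula.

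This paper treats both questions for the channel

$$y_i=\sum_{k=1}^K x_{k,i}+z_i, \tag{1}$$

where $z$ is stationary Gaussian noise and encoder $k$ knows $y^{i-d}$ at time $i$. It contains the following models.

1. With $K=d=1$, it is the channel of [2].
2. With $K=1$ and $d>1$, it is the stationary delayed-feedback channel of [4], [8].
3. With white noise and $K\ge2$, it is the multiple-access channel of [10]–[14].
4. An intersymbol-interference filter that is common to all users and has a stable causal inverse can be moved into the noise.

We show that stale feedback acts in opposite ways for one user and for many. For many users a gain survives every delay, and we compute its limit for every positive smooth noise spectrum. For one user the gain vanishes, and we find its rate of decay, with the exact constant in the slow regime.

The many-user converse is a dependence-balance argument in the sense of Hekstra and Willems [17]. We apply it after making each output Gaussian through its conditional distribution function, a device related to posterior matching [18] and to Rioul's proof of the entropy power inequality [19]. The matching code extends Kramer's modulation scheme [11] so that the same message points are refined on all frequencies. For one user, a Lagrangian bound of the type used in [2], [5] and a noise-shaping filter lead to the same problem of approximation by nonnegative trigonometric polynomials.

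## II. The Setting and Preliminaries

### A. The setting and notation

The messages $M=(M_1,\dots,M_K)$ are independent, uniform and independent of the noise. The input $x_{k,i}$ is a function of $(M_k,y^{i-d})$ and satisfies $\frac1n\sum_i\mathbb E x_{k,i}^2\le P_k$. The total power is $P=\sum_kP_k>0$. The sum capacity under vanishing average error probability is $C_d(P_1,\dots,P_K)$. For one user it is $C_d(P)$, and $C_\infty(P)$ is the capacity without feedback.

Logarithms are natural. We write $t_\pm=\max(\pm t,0)$ and $\langle f\rangle=\frac1{2\pi}\int_{-\pi}^\pi f(\theta)\,d\theta$. The noise has zero mean, autocovariance $\gamma_j$ and spectral density $S$. Its innovation variance is $\sigma^2=\exp\langle\log S\rangle$.

**Assumption 1.** The density $S$ is strictly positive and three times continuously differentiable on the circle.

This covers every stable ARMA process without spectral zeros.

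We use the following classical facts. Let $T_n(q)$ be the Toeplitz matrix with continuous symbol $q$. For real $q$, its eigenvalue distribution tends to the law of $q(\theta)$ with $\theta$ uniform. This remains true after a bounded symmetric perturbation of Frobenius norm $o(\sqrt n)$. A product of Toeplitz matrices is within $o(\sqrt n)$, in that norm, of the Toeplitz matrix of the product [20]. A trigonometric polynomial $\varphi$ of degree below $d$ satisfies Bernstein's inequality $\|\varphi'\|_\infty\le d\|\varphi\|_\infty$. By Jackson's theorem, $S$ is uniformly within $o(d^{-3})$ of such a polynomial [21].

### B. Two water-filling problems

Without feedback, the water level $\lambda$ is defined by $\langle(\lambda-S)_+\rangle=P$, and

$$C_\infty(P)=\tfrac12\langle(\log(\lambda/S))_+\rangle,\qquad 2C_\infty'(P)=1/\lambda .$$

The second problem is

$$A(R)=\min\{2\langle\sqrt S\sinh r\rangle:\ r(\theta)\ge0,\ \langle r\rangle=R\}. \tag{2}$$

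Since $\sinh$ is strictly convex on $[0,\infty)$, the minimizer satisfies $\sqrt S\cosh r=\sqrt\nu$ wherever $r>0$, for some level $\nu$. Hence

$$R=\Big\langle\operatorname{arccosh}\sqrt{\max(1,\nu/S)}\Big\rangle,\qquad A(R)=2\Big\langle\sqrt{(\nu-S)_+}\Big\rangle. \tag{3}$$

The function $A$ is convex with $A(0)=0$, so $A(R)^2/(2R)$ increases strictly and continuously from $0$ to $\infty$.

For a matrix $\Sigma\succ0$, define $A_\Sigma$ in the same way, averaging over the eigenvalues of $\Sigma$ in place of the values of $S$. Suppose that the eigenvalues of a sequence $\Sigma_L$ stay in a compact subset of $(0,\infty)$ and that their distribution tends to that of $S$. Then both expressions in (3) converge for every $\nu$. By monotonicity, $A_{\Sigma_L}\to A$ locally uniformly.

## III. Feedback Capacity

**Theorem 1 (Many users).** Let $\nu>\min S$ be the unique level for which

$$C^*(P)=\Big\langle\operatorname{arccosh}\sqrt{\max(1,\nu/S)}\Big\rangle,\qquad P=\frac{2\big\langle\sqrt{(\nu-S)_+}\big\rangle^2}{C^*(P)}. \tag{4}$$

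For fixed total power $P$, the sum capacity $C_d(P_1,\dots,P_K)$ converges to $C^*(P)$ as $d\to\infty$ and $\max_kP_k\to0$. More precisely, let $\epsilon>0$.

- (a) There is $d_0$ such that the sum capacity is at most $C^*(P)+\epsilon$ for all $d\ge d_0$, all $K$ and all splits of $P$.
- (b) There is $p_0>0$ such that the sum capacity is at least $C^*(P)-\epsilon$ for all $d\ge1$ whenever $\max_kP_k\le p_0$.
- (c) If $P$ exceeds a threshold that depends only on $S$, then for all $d\ge1$, all $K$ and all splits, the sum capacity is at most
$$C^*(P)+\sqrt{\frac{8\gamma_0}{P\,C^*(P)}}=C^*(P)+O\big((P\log P)^{-1/2}\big).$$

By (3), $C^*(P)$ is the positive solution of $A(R)^2=2PR$.

The single-user result involves a universal constant. Call $f:\mathbb R\to[0,\infty)$ *admissible* if $f-t_+\in L^2$ and the distributional Fourier transform of $f$ is supported in $[-1,1]$. Define

$$J(f)=\int_{\mathbb R}\big[(f(t)-t_+)^2+2f(t)\,t_-\big]dt,\qquad \kappa=\inf_{f\text{ admissible}}J(f).$$

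We show in Section V-B that $\frac1{3\pi}\le\kappa<\infty$.

**Theorem 2 (Single user).** Let $\lambda$ be the water level at power $P$.

- (a) $C_d(P)=C_\infty(P)$ if and only if $\min(S,\lambda)$ is a trigonometric polynomial of degree below $d$.
- (b) If $\lambda>\max S$, there are $c_1,c_2>0$, independent of $d$, such that
$$c_1\max_{j\ge d}|\gamma_j|\le C_d(P)-C_\infty(P)\le c_2\Big(\sum_{j\ge d}\gamma_j^2\Big)^{1/2}.$$
- (c) If $\lambda<\max S$ and $S'\ne0$ wherever $S=\lambda$, then
$$\lim_{d\to\infty}d^3\big(C_d(P)-C_\infty(P)\big)=\frac{\kappa}{8\pi}\sum_{\theta\in(-\pi,\pi]:\,S(\theta)=\lambda}\Big(\frac{S'(\theta)}{\lambda}\Big)^2. \tag{5}$$

For a rational spectrum, (b) or (c) applies at all but finitely many powers.

### A. Example: Auto-regressive and moving-average noise

Let $z_i=\beta z_{i-1}+w_i$, where $0<|\beta|<1$ and $w$ is white with unit variance. Water covers the band above the power

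$$P^*=\frac{2|\beta|}{(1-|\beta|)^2(1+|\beta|)}.$$

For $P>P^*$, the single-user gain is $\Theta(|\beta|^d)$. For $P<P^*$, it is asymptotic to $\kappa\beta^2\lambda^2\sin^2\theta_0/(\pi d^3)$, where $S(\theta_0)=\lambda$. At the unit power used in [4, Fig. 1], the decay changes from exponential to cubic at $|\beta|\approx0.311$.

Now let $z_i=w_i+\beta w_{i-1}$ and $d\ge2$. The noise samples known to the encoder are then independent of all present and future noise. By Theorem 2(a), such feedback is useless for $P\ge2|\beta|$. For $P<2|\beta|$, it increases the capacity at every delay.

### B. On the many-user formula

For white noise of unit variance, (4) reads $P=2\sinh^2(R)/R$, which is the limit studied in [14]. For colored noise, one could run the white-noise scheme separately at each frequency. A rate allocation $r$ would then cost the power $\langle2S\sinh^2(r)/r\rangle$. By the Cauchy–Schwarz inequality this is at least $A(R)^2/(2R)$, and equality is impossible unless $S$ is constant. The optimal code saves power by moving the correlation among the users from one frequency to another.

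We do not determine the colored-noise sum capacity for fixed $K\ge2$, nor its exact many-user limit at a fixed delay. We also have no closed form for $\kappa$.

## IV. Proof of Theorem 1

### A. Gaussian innovations

Let $\Phi$ be the standard normal distribution function.

**Lemma 1.** Let $y=x+v$, where $\mathbb Ex^2<\infty$ and $v\sim N(0,N)$ is independent of $x$. Let $F_y$ be the distribution function of $y$ and $\tau=\Phi^{-1}\circ F_y$, so that $\eta=\tau(y)$ is standard normal. Then

$$\mathbb E[x\eta]\ge2\sqrt N\sinh I(x;y).$$

*Proof.* By scaling, take $N=1$. The function $U=\Phi'\circ\Phi^{-1}$ is concave on $(0,1)$, because $U''=-1/U$. The density of $y$ therefore satisfies

$$p(t)=\mathbb E\,U(\Phi(t-x))\le U(F_y(t))=\Phi'(\tau(t)).$$

Thus $0<\tau'\le1$, an instance of the Lipschitz estimate of Bakry and Ledoux [22]. Put $r=-\log\tau'(y)\ge0$. A change of variables gives $h(y)=h(\eta)+\mathbb Er$, so $I(x;y)=\mathbb Er$.

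Gaussian integration by parts, first in $v$ and then in $\eta$, gives

$$\mathbb E[v\eta]=\mathbb E\tau'(y)=\mathbb Ee^{-r},\qquad \mathbb E[y\eta]=\mathbb E(\tau^{-1})'(\eta)=\mathbb Ee^{r}.$$

The first identity holds because $\tau$ is Lipschitz. The second follows from Tonelli's theorem, since $\tau^{-1}$ is increasing and $\mathbb E|y\eta|<\infty$. Subtracting gives $\mathbb E[x\eta]=2\mathbb E\sinh r$, and Jensen's inequality on $[0,\infty)$ completes the proof. ∎

### B. Upper bound

Let $\Sigma_d$ be the conditional covariance of $(z_1,\dots,z_d)$ given $(z_i)_{i\le0}$, and let $\delta_d=\gamma_0-\operatorname{Tr}(\Sigma_d)/d$.

**Lemma 2.** For all $K$ and $d$, every achievable sum rate $R$ satisfies

$$A_{\Sigma_d}(R)\le\sqrt{2PR}+\sqrt{\delta_d}. \tag{6}$$

*Proof.* Reveal $y_0=(z_i)_{i\le0}$ to the decoder, and include it in every output history $y^{j-1}$. It is independent of the messages. Pad the code so that $d$ divides $n$, and divide time into blocks of length $d$.

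The noise in a block is its conditional mean given all earlier noise, plus an independent $N(0,\Sigma_d)$ vector. Rotate each block to an eigenbasis of $\Sigma_d$. Keeping the same letters for the rotated coordinates, we obtain

$$y_j=\sum_kx_{k,j}+\hat z_j+v_j,\qquad j=1,\dots,n.$$

Here $v_j\sim N(0,N_j)$ is independent of $(M,y^{j-1})$, and $N_j$ cycles through the eigenvalues of $\Sigma_d$. The conditional mean $\hat z_j$ is a function of $(M,y^{j-1})$.

Because of the delay, the inputs in a block depend only on outputs of earlier blocks. Hence $x_{k,j}$ is still a function of $(M_k,y^{j-1})$. The rotation preserves energy, so $\sum_{k,j}\mathbb Ex_{k,j}^2\le nP$ and $\sum_j\mathbb E\hat z_j^2=n\delta_d$.

Put $r_j=I(M;y_j|y^{j-1})$ and $R_n=\frac1n\sum_jr_j$. Let $\eta_j$ be $\Phi^{-1}$ applied to the conditional distribution function of $y_j$ given $y^{j-1}$, evaluated at $y_j$. Then $\eta_j$ is standard normal and independent of $y^{j-1}$. Given $y^{j-1}$, it is in bijection with $y_j$.

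Apply Lemma 1 conditionally on $y^{j-1}$, and use the convexity of $\sinh$:

$$\sum_j\mathbb E\Big[\Big(\sum_kx_{k,j}+\hat z_j\Big)\eta_j\Big]\ge\sum_j2\sqrt{N_j}\sinh r_j\ge nA_{\Sigma_d}(R_n). \tag{7}$$

We now bound the left side. A distribution with mean $m$ has relative entropy at least $m^2/2$ with respect to $N(0,1)$. Therefore

$$I(M_k;y_j|y^{j-1})=I(M_k,y^{j-1};\eta_j)\ge\tfrac12\mathbb E\big[(\mathbb E[\eta_j|M_k,y^{j-1}])^2\big].$$

Since $x_{k,j}$ is a function of $(M_k,y^{j-1})$, the Cauchy–Schwarz inequality gives

$$\sum_{k,j}\mathbb E[x_{k,j}\eta_j]\le\Big(2nP\sum_kI(M_k;y^n|y_0)\Big)^{1/2}\le n\sqrt{2PR_n}.$$

The last step uses the independence of the messages. Also $\sum_j\mathbb E[\hat z_j\eta_j]\le n\sqrt{\delta_d}$. With (7), this proves (6) for $R_n$.

The solutions of (6) form a closed interval containing $0$, because its left side is convex and its right side is concave. Fano's inequality gives $R\le\liminf R_n$, so $R$ lies in this interval. ∎

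*Proof of Theorem 1(a).* We have $(\min S)I\preceq\Sigma_d\preceq T_d(S)$ and $\operatorname{Tr}(T_d(S)-\Sigma_d)=d\delta_d$. The quantity $\delta_d$ is the average of $\operatorname{Var}(\mathbb E[z_i|y_0])$ over $1\le i\le d$. It tends to zero because the noise is purely nondeterministic. Hence the eigenvalue distribution of $\Sigma_d$ tends to that of $S$, and $A_{\Sigma_d}\to A$ locally uniformly.

Since $A_{\Sigma_d}(R)\ge2\sqrt{\min S}\sinh R$, the largest solutions of (6) are bounded in $d$. Each of their limit points satisfies $A(R)\le\sqrt{2PR}$, that is, $R\le C^*(P)$. ∎

*Proof of Theorem 1(c).* It suffices to treat $d=1$. Then $\Sigma_1=\sigma^2\le\gamma_0$, and (6) implies

$$\sigma e^R\le\sqrt{2PR}+2\sqrt{\gamma_0}.$$

Write $C^*=C^*(P)$. For large $P$ we have $C^*\ge1$, and the allocation $r=C^*+\frac12\log(\sigma^2/S)$ is nonnegative. Substituting it in (2) gives $\sqrt{2PC^*}=A(C^*)\le\sigma e^{C^*}$. In particular, $C^*\ge\log(\sqrt{2P}/\sigma)$.

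If $R\ge C^*$, taking logarithms in the two inequalities yields

$$\tfrac12(R-C^*)\le(R-\tfrac12\log R)-(C^*-\tfrac12\log C^*)\le\frac{2\sqrt{\gamma_0}}{\sqrt{2PC^*}}.\qquad∎$$

### C. Achievability (Lower bound)

**Lemma 3.** Let $\Sigma$ be an $L\times L$ matrix with $T_{\ell L}(S)\preceq I_\ell\otimes\Sigma$ for all $\ell$, and suppose that $A_\Sigma(R)^2<2PR$. If $K$ is a sufficiently large power of two, then $K$ users of power $P/K$ achieve every sum rate below $R$, at every delay.

*Proof.* First consider a nominal channel whose noise blocks are independent with covariance $\Sigma$, and whose feedback arrives before the next block. Call each block a round. After a rotation, a round consists of $L$ independent subchannels whose noise variances $N_l$ are the eigenvalues of $\Sigma$.

Choose integers $K_l\ge0$ with sum $K$ such that $r_l=K_lLR/K$ converges, as $K\to\infty$, to the minimizer that defines $A_\Sigma(R)$. Put

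$$q=e^{-2LR/K},\qquad \Lambda_l=\sqrt{N_l}\,e^{r_l}.$$

User $k$ holds a real message point $m_k$. All terminals compute a common linear estimate $\hat m$, initially zero, so user $k$ knows its own error $\varepsilon_k=m_k-\hat m_k$. Let $Q$ be an orthogonal Hadamard matrix, with entries $\pm K^{-1/2}$, and put $\xi=Q\varepsilon$.

Divide the coordinates of $\xi$ into groups of sizes $K_l$. Subchannel $l$ serves the coordinates of group $l$ in cyclic order, one per round. To serve coordinate $j$ in round $t\ge0$, user $k$ transmits $h_{l,t}Q_{jk}\varepsilon_k$, where

$$h_{l,t}^2=\frac{N_l(e^{2r_l}-1)}{\Lambda_lq^t}.$$

The subchannel output is $h_{l,t}\xi_j$ plus noise. All terminals update $\hat m$ so as to subtract from $\xi_j$ its linear minimum mean-square estimate from this output.

Suppose nominally that the coordinates of $\xi$ start uncorrelated, and that in group $l$ their variances, in order of service, are $\Lambda_l,\Lambda_lq,\dots,\Lambda_lq^{K_l-1}$. Serving a coordinate multiplies its variance by $e^{-2r_l}=q^{K_l}$ and keeps the coordinates uncorrelated. By induction, group $l$ has variances $\Lambda_lq^{t+i}$, $0\le i<K_l$, at the start of round $t$. Every $\varepsilon_k$ then has variance

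$$V_t=\frac{q^t\sum_l\Lambda_l(1-e^{-2r_l})}{K(1-q)}=\frac{q^t\sum_l2\sqrt{N_l}\sinh r_l}{K(1-q)}.$$

The total power per channel use is shared equally by the users, and it equals

$$\frac{V_t}{L}\sum_lh_{l,t}^2=\frac{\big(\sum_l2\sqrt{N_l}\sinh r_l\big)^2}{LK(1-q)}\ \xrightarrow[K\to\infty]{}\ \frac{A_\Sigma(R)^2}{2R}<P.$$

Now keep all these gains fixed and use the actual channel for $T$ rounds. Let $m_k$ be uniform on $\lceil e^{TR'}\rceil$ equally spaced points of $[-c,c]$, where $R'<LR/K$ and $c^2$ is the smallest nominal initial variance.

All inputs and errors are linear in the message points and the noise. The joint covariance of these variables is at most the nominal one, so the computed variances are upper bounds. The power constraints therefore hold. By Chebyshev's inequality, nearest-point decoding has error probability $O(e^{2TR'}q^T)\to0$.

Finally, interleave $\lceil d/L\rceil+1$ copies of the scheme, block by block. Each copy then receives its feedback before its next round. ∎

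*Proof of Theorem 1(b).* Let $E_L$ be the diagonal matrix with entries $\sum_{j\notin\{1,\dots,L\}}|\gamma_{i-j}|$, and put $\Sigma=T_L(S)+E_L$. The matrix $I_\ell\otimes\Sigma-T_{\ell L}(S)$ is diagonally dominant, hence positive semidefinite. Since $\gamma$ is absolutely summable, $E_L$ is bounded and has Frobenius norm $o(\sqrt L)$. Thus $A_\Sigma\to A$ as $L\to\infty$.

Choose a positive $R$ with $C^*(P)-\epsilon<R<C^*(P)$. For some $L$ and some power of two $K_0$, Lemma 3 applies to $K_0$ users.

Set $p_0=P/K_0$. A power vector with sum $P$ and entries in $[0,p_0]$ is a convex combination of vectors having $K_0$ entries equal to $p_0$ and the others zero. Time sharing among the corresponding sets of users completes the proof. ∎

## V. Proof of Theorem 2

### A. Stationary policies

A *policy* is a pair $(B,S_Y)$. Here $B(\theta)=\sum_{j\ge d}b_je^{ij\theta}$ has real, absolutely summable coefficients, and $S_Y$ is an even continuous function with $S_Y\ge|1+B|^2S$. Its power is

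$$\langle S_Y-S-2S\operatorname{Re}B\rangle=\langle S_Y-|1+B|^2S\rangle+\langle|B|^2S\rangle .$$

The next lemma is Kim's formula [2] with a delay. We include the argument to show that the delay is preserved.

**Lemma 4.** $C_d(P)$ is the supremum of $\frac12\langle\log(S_Y/S)\rangle$ over policies of power at most $P$. In particular, it is concave in $P$.

*Proof.* The policies form a convex set, the power is affine and the objective is concave. The supremum is therefore concave and continuous in $P>0$.

Cover and Pombra [1, Sec. VII] consider inputs $x^n=B_nz^n+v^n$, where $B_n$ is strictly lower triangular and $v^n$ is Gaussian and independent of $z^n$. They show that the rate $\frac1n[h(y^n)-h(z^n)]$ is asymptotically achievable by transmitting $B_nz^n$ plus a codeword. This code respects the delay if $(B_n)_{ij}=0$ for $i-j<d$. Take $B_n=T_n(B)$ and $\operatorname{Cov}(v^n)=T_n(S_Y-|1+B|^2S+\epsilon)$. The Toeplitz limits of Section II-A prove achievability as $\epsilon\to0$.

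Conversely, any code satisfies $I(M;y^n)=h(y^n)-h(z^n)$. Since $x_i$ is a function of $(M,z^{i-d})$, its linear regression on $z^n$ involves only $z^{i-d}$. Replacing the regression residual by an independent Gaussian $v^n$ of the same covariance does not decrease $h(y^n)$.

Use this Gaussian input on consecutive blocks, with independent copies of $v^n$. Mutual information between these independent vectors and the outputs is superadditive. Hence the output entropy rate exceeds that of the noise by at least $I(M;y^n)/n$.

Randomizing the block phase makes the process stationary and does not decrease its entropy rate. The input is now the noise filtered by a polynomial $B$, obtained by averaging the diagonals of $B_n$, plus a process uncorrelated with the noise. This $B$ and the output spectrum form a policy of power at most $P$. The Gaussian bound on the entropy rate and Fano's inequality finish the proof. ∎

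By Jackson's theorem and the fact that $B$ has no frequencies below $d$,

$$|\langle SB\rangle|\le o(d^{-3})\,\langle|B|^2\rangle^{1/2}. \tag{8}$$

Policies of power at most $P$ satisfy $\langle|B|^2\rangle\le P/\min S$.

### B. Upper bound

Put $a=S/\lambda$ and $g=a-1$. For $\varphi\ge0$ define

$$\Gamma(a,\varphi)=\max_{\rho>0}\big[2\log\rho-a(\rho^2-1)+2\varphi(\rho-1)\big].$$

**Lemma 5.** For every continuous function $\varphi\ge0$,

$$2(C_d-C_\infty)\le\langle\Gamma(a,\varphi)-\Gamma(a,g_+)\rangle+2\sup_B\langle(a-\varphi)\operatorname{Re}B\rangle, \tag{9}$$

where the supremum is over policies of power at most $P$.

*Proof.* Let $\rho=\sqrt{S_Y/S}\ge1+\operatorname{Re}B$. To $\langle\log(S_Y/S)\rangle$, add the unused power divided by $\lambda$ and the term $2\langle\varphi(\rho-1-\operatorname{Re}B)\rangle$. Both are nonnegative. The result is at most

$$\langle\Gamma(a,\varphi)\rangle+P/\lambda+2\langle(a-\varphi)\operatorname{Re}B\rangle.$$

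At $\varphi=g_+$ the maximizing $\rho$ is $\max(1,a^{-1/2})$. Substitution gives $\langle\Gamma(a,g_+)\rangle+P/\lambda=2C_\infty$. ∎

Take $\varphi=g_+$, so that $a-\varphi=\min(a,1)$. By the Cauchy–Schwarz inequality, $C_d-C_\infty$ is at most a constant times the $\ell^2$ norm of the Fourier coefficients of $\min(S,\lambda)$ with indices $j\ge d$. This proves the "if" part of (a) and the upper bound in (b). It also shows that $C_d\to C_\infty$ at every power.

For (c), the maximizer in $\Gamma$ solves $a\rho^2-\varphi\rho=1$. It follows that $\partial_\varphi\Gamma=2(\rho-1)$ and $\partial^2_\varphi\Gamma=2/(a+\rho^{-2})$. Taylor's formula gives

$$\Gamma(a,\varphi)-\Gamma(a,g_+)=\frac{2\varphi g_-}{\sqrt a(1+\sqrt a)}+\frac{(\varphi-g_+)^2}{a+\bar\rho^{-2}}, \tag{10}$$

where $\bar\rho$ is the maximizer at a point between $g_+$ and $\varphi$.

Fix a nonnegative even Schwartz function $\omega$ with integral one and Fourier transform supported in $[-1,1]$. The function $f=t_+*\omega$ is admissible, and $f-t_+$ decays rapidly. Hence $\kappa<\infty$. Outside $[-1,1]$, the Fourier transform of $f-t_+$ has modulus $|\zeta|^{-2}$ for every admissible $f$. Therefore

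$$\kappa\ge\frac1{2\pi}\int_{|\zeta|>1}\zeta^{-4}d\zeta=\frac1{3\pi}.$$

Under the hypothesis of (c), let $\theta_1,\dots,\theta_m$ be the zeros of $g$. Put $\alpha_j=|g'(\theta_j)|$ and $\varsigma_j=\operatorname{sign}g'(\theta_j)$.

**Lemma 6.** Let $f$ be admissible with $J(f)<\infty$, and put $\psi=f-t_+$. Let $0<\epsilon<\frac12$ and $D=(1-2\epsilon)d$. There are nonnegative trigonometric polynomials $\varphi_d$ of degree below $d$ such that $\varphi_d\to g_+$ uniformly and, weakly as measures,

$$D^3(\varphi_d-g_+)^2d\theta\to\|\psi\|_2^2\sum_j\alpha_j^2\delta_{\theta_j},\qquad D^3\varphi_dg_-\,d\theta\to\Big(\int ft_-\Big)\sum_j\alpha_j^2\delta_{\theta_j}.$$

*Proof.* The function $\psi$ is bounded. Indeed, $f=f*k$ for a Schwartz function $k$ whose transform equals one near $[-1,1]$. Thus $\psi=\psi*k+(t_+*k-t_+)$, and both terms are bounded.

Choose a smooth nonnegative partition of unity $\chi_j$ on the circle. Let $\chi_j$ equal one near $\theta_j$ and be supported on a closed arc containing no other zero of $g$. On that arc, write $\theta=\theta_j+\varsigma_js$ and define $w_j(s)=\chi_j(\theta)g(\theta)/s$. Extend $w_j$ by zero to $\mathbb R$. It is nonnegative, compactly supported and $C^2$, with $w_j(0)=\alpha_j$.

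Define the periodization $\mathcal P_j[h](\theta)=\sum_{n\in\mathbb Z}h(\varsigma_j(\theta-\theta_j)+2\pi n)$. Then $g_+=\sum_j\mathcal P_j[w_js_+]$.

Let $w_{j,d}$ be the convolution of $w_j$ with $\epsilon d\,\omega(\epsilon d\,\cdot)$. Since $\omega$ is even and rapidly decreasing,

$$|w_{j,d}(s)-w_j(s)|\le Cd^{-2}(1+|s|)^{-4}.$$

Outside any fixed neighborhood of the support of $w_j$, we also have $w_{j,d}(s)\le Cd^{-4}(1+|s|)^{-4}$. Set

$$\varphi_d=\sum_j\mathcal P_j\big[w_{j,d}(s)f(Ds)/D\big].$$

Each bracket is nonnegative and integrable, with Fourier transform supported in $[-(1-\epsilon)d,(1-\epsilon)d]$. Hence $\varphi_d$ is a nonnegative polynomial of degree below $d$.

Because $f(Ds)/D\le C(1+|s|)$, we have, uniformly in $\theta$,

$$\varphi_d-g_+=\sum_j\mathcal P_j\big[w_j(s)\psi(Ds)/D\big]+O(d^{-2}).$$

This proves uniform convergence. After multiplication by $D^{3/2}$, the remainder vanishes in $L^2$. The square of the $j$th summand concentrates at $\theta_j$ with mass $\alpha_j^2\|\psi\|_2^2$. The cross terms vanish because the points $\theta_j$ are distinct. This is the first limit.

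For the second limit, test against a continuous periodic function $\phi$. The $j$th contribution is

$$D^2\int_{\mathbb R}(\phi g_-)(\theta_j+\varsigma_js)\,w_{j,d}(s)f(Ds)\,ds.$$

For $s>0$, the factor $g_-$ vanishes on a neighborhood of the support of $w_j$, so this half of the integral is $O(1/d)$. For $s<0$, substitute $t=Ds$. The integrand is then dominated by $Cf(t)t_-$, and the integral tends to $\phi(\theta_j)\alpha_j^2\int ft_-$. ∎

Use $\varphi_d$ in (9). Since $\langle\varphi_d\operatorname{Re}B\rangle=0$, the last term is $o(d^{-3})$ by (8). In (10), the coefficients of $\varphi_dg_-$ and $(\varphi_d-g_+)^2$ converge uniformly to continuous functions. At each $\theta_j$ these equal $1$ and $\frac12$, respectively. Lemma 6 gives

$$\limsup_{d\to\infty}d^3(C_d-C_\infty)\le\frac{J(f)}{8\pi(1-2\epsilon)^3}\sum_j\alpha_j^2 .$$

Letting $\epsilon\to0$ and minimizing over $f$ proves the upper bound in (5).

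### C. Achievability (Lower bound)

For (b), choose $\epsilon>0$ with $(1+\epsilon)^2\max S\le\lambda$. For $j\ge d$, take $B=\epsilon\operatorname{sign}(\gamma_j)e^{ij\theta}$ and $S_Y=\lambda+2\epsilon|\gamma_j|$. This policy has power $P$ and gains $\frac12\log(1+2\epsilon|\gamma_j|/\lambda)$ over water-filling. This proves (b).

For the remaining claims, let $1/\mu_d$ be a supergradient of the concave function $2C_d$ at $P$. Since $C_d\to C_\infty$ pointwise and $C_\infty$ is differentiable, $\mu_d\to\lambda$. Put

$$s=\log(S/\mu_d),\qquad G(t)=e^{t_+}-1-t_+.$$

Let $u$ be a real even $C^3$ function whose Fourier coefficients $\hat u_j$ vanish for $|j|<d$. Define a policy by

$$1+B=\exp\Big(\sum_{j\ge d}\hat u_je^{ij\theta}\Big),\qquad S_Y=\max(\mu_d,Se^u).$$

This is a policy because $|1+B|^2=e^u$. The supergradient inequality gives

$$\begin{aligned}2C_d(P)&\ge\frac P{\mu_d}+\Big\langle\log\frac{S_Y}S-\frac{S_Y-S-2S\operatorname{Re}B}{\mu_d}\Big\rangle\\&=\frac P{\mu_d}+\langle e^s-1-s-G(s+u)\rangle+\frac2{\mu_d}\langle S\operatorname{Re}B\rangle .\end{aligned}$$

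At $u=0$, the right side is the Lagrangian upper bound on $2C_\infty(P)$ with multiplier $1/\mu_d$. Consequently,

$$2(C_d-C_\infty)\ge\langle G(s)-G(s+u)\rangle+\frac2{\mu_d}\langle S\operatorname{Re}B\rangle. \tag{11}$$

Suppose that $C_d(P)=C_\infty(P)$. Then $1/\mu_d$ is also a supergradient of $2C_\infty$ at $P$, so $\mu_d=\lambda$. Take $u=2\epsilon\cos j\theta$ with $j\ge d$. The right side of (11) is nonpositive and vanishes at $\epsilon=0$. Its derivative there, $2\langle\min(S/\lambda,1)\cos j\theta\rangle$, must vanish. This completes (a).

We now optimize over $u$. From here on, write $g_d=S/\mu_d-1$.

**Lemma 7.** There are nonnegative trigonometric polynomials $\varphi_d$ of degree below $d$ such that

$$2(C_d-C_\infty)\ge\Big\langle\frac{(\varphi_d-(g_d)_+)^2}{2(1+\max(\varphi_d,(g_d)_+))}+\varphi_d(g_d)_-\Big\rangle-o(d^{-3}). \tag{12}$$

*Proof.* Let $\Pi$ be the orthogonal projection onto the even trigonometric polynomials of degree below $d$. For such a polynomial $p$, let $V(p)$ be the infimum of $\langle G(x)\rangle$ over even $C^3$ functions $x$ with $\Pi x=p$.

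The function $V$ is finite and convex on a finite-dimensional space. It therefore has a subgradient $\varphi=\varphi_d$ at $\Pi s$. For every even $C^3$ function $x$,

$$\langle G(x)\rangle\ge V(\Pi s)+\langle\varphi(x-s)\rangle.$$

If $\varphi$ were negative somewhere, a large negative even bump $x$ would violate this inequality. Thus $\varphi\ge0$. Taking $x=\log(1+\varphi)$ gives

$$\begin{aligned}\langle G(s)\rangle-V(\Pi s)&\ge\big\langle G(s)+(1+\varphi)\log(1+\varphi)-\varphi-\varphi s\big\rangle\\&=\Big\langle(1+\varphi)\log\frac{1+\varphi}{1+(g_d)_+}-(\varphi-(g_d)_+)+\varphi s_-\Big\rangle .\end{aligned}$$

Taylor's formula and $s_-\ge(g_d)_-$ show that this is at least the average in (12).

By definition, $V(\Pi s)=\inf_u\langle G(s+u)\rangle$. Choose $u$ within $d^{-4}$ of this infimum. Then $\langle G(s+u)\rangle\le\langle G(s)\rangle+1$, so $\langle|1+B|^2\rangle=\langle e^u\rangle$ is bounded in $d$. By (8), the last term of (11) is $o(d^{-3})$. ∎

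*Proof of the lower bound in (5).* By the upper bound already proved, the average in (12) is $O(d^{-3})$.

Let $\Delta_d=\|\varphi_d-(g_d)_+\|_\infty$. By Bernstein's inequality, $\varphi_d-(g_d)_+$ has Lipschitz constant at most $Cd(1+\Delta_d)$. Its modulus is therefore at least $\Delta_d/2$ on an arc of length $c\Delta_d/(d(1+\Delta_d))$. It follows that $\Delta_d^3/(1+\Delta_d)^2=O(d^{-2})$. Hence

$$\Delta_d\to0,\qquad\langle(\varphi_d-(g_d)_+)^2\rangle=O(d^{-3}). \tag{13}$$

Since $\mu_d\to\lambda$ and the zeros of $g$ are simple, $g_d$ has zeros $\theta_{j,d}\to\theta_j$. Rescale around each of them:

$$f_{j,d}(t)=\frac d{\alpha_j}\varphi_d\Big(\theta_{j,d}+\frac{\varsigma_jt}d\Big),\qquad g_{j,d}(t)=\frac d{\alpha_j}g_d\Big(\theta_{j,d}+\frac{\varsigma_jt}d\Big).$$

Then $g_{j,d}(t)\to t$ locally uniformly, and $|g_{j,d}(t)|\le C|t|$ on $\mathbb R$. By (13), $f_{j,d}-(g_{j,d})_+$ has bounded $L^2$ norm over each period. Thus $f_{j,d}$ is bounded in $L^2((1+t^2)^{-2}dt)$.

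Pass to a subsequence that attains the lower limit of $d^3(C_d-C_\infty)$ and along which every $f_{j,d}$ converges weakly in this space, to $f_j$ say. Each $f_j$ is nonnegative. The convergence also holds as tempered distributions, so the Fourier transform of $f_j$ is supported in $[-1,1]$.

Fix $T>0$ and keep in (12) only the arcs $|\theta-\theta_{j,d}|\le T/d$, which are disjoint for large $d$. On these arcs the denominator tends to $2$, by (13). Weak lower semicontinuity gives

$$\liminf_{d\to\infty}d^3(C_d-C_\infty)\ge\frac1{8\pi}\sum_j\alpha_j^2\int_{-T}^T\big[(f_j-t_+)^2+2f_jt_-\big]dt.$$

Let $T\to\infty$. The left side is finite, so each $f_j$ is admissible and $J(f_j)\ge\kappa$. Since $\alpha_j=|S'(\theta_j)|/\lambda$, this proves (5). ∎
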